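\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Eight blue points on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the plane is coloured red and blue with no two red points at distance $1$, how many blue points on a line, spaced at unit distances, must there be? Tsaturian found five, and Hoff, Hu and Liu found seven. A topological argument shows that there are always eight.
\end{abstract}

\section{Introduction}

A basic question in Euclidean Ramsey theory is which blue configurations are forced when no two red points are at distance $1$. Write $\E^2\to(F_1,F_2)$ if every red-blue colouring of the plane has a red set congruent to $F_1$ or a blue set congruent to $F_2$. Let $\ell_m$ be an $m$-term arithmetic progression whose step has length $1$.

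Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus \cite{erdos} proved $\E^2\to(\ell_2,\ell_4)$, and Tsaturian \cite{tsaturian} answered their question about the next case by proving $\E^2\to(\ell_2,\ell_5)$. Recently, Hoff, Hu and Liu \cite{hhl} used Fourier analysis and linear programming to obtain
\[\E^2\to(\ell_2,\ell_7).\]
In the other direction, $\E^2\not\to(\ell_2,\ell_m)$ was shown for $m=10^{10}$ by Conlon and Fox \cite{cf} and for $m=6330$ by Currier, Mody, Xie and Zhang \cite{cmxz}. A construction of Hu and Liu for $m=42$ is announced in \cite{hhl}, where the cases $8\le m\le41$ are listed as open. The first of these is settled here.

\begin{theorem}\label{main}
Every red-blue colouring of $\E^2$ contains a red $\ell_2$ or a blue $\ell_8$.
\end{theorem}

No regularity of the colouring is assumed, and no computer is used. The largest $m$ with $\E^2\to(\ell_2,\ell_m)$ is not determined; in particular, the case $m=9$ remains open.

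As in \cite{hhl}, the starting point is a rigidity theorem from \cite{openai}. Here it is used to replace the red set by the closure $R$ of an open set without unit distances. The rest is guided by the following idea. Unit progressions form a three-dimensional space, so a degree argument should find five points of $R$ among nine consecutive terms. These would be spaced at distance $2$, and already four such points force a blue $\ell_8$ in the next row of the triangular lattice. Most of the work deals with boundary points of $R$, which can be at distance exactly $1$.

\section{Proof of Theorem \ref{main}}

Suppose, for a contradiction, that some colouring has no red $\ell_2$ and no blue $\ell_8$. Several lemmas come first.

Identify the plane with $\C$, with real inner product $\langle\cdot,\cdot\rangle$. Put $\rho=e^{i\pi/3}$, and let $C(x)$ be the unit circle about $x$. A \emph{row} is an element $\omega=(x,u)$ of $M=\C\times S^1$. Its points are
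\[p_k=p_k(\omega)=x+(k-\tfrac12)u,\qquad k\in\Z.\]
A \emph{continuum} is a compact connected set with more than one point. Every nonempty relatively open subset of a continuum contains arbitrarily small continua.

Apart from textbook facts, only the following result is quoted.

\begin{theorem}[{\cite[Theorem 2.3]{openai}}]\label{rigid}
Regard the algebraic numbers $\overline{\mathbb Q}\subset\C$ as a discrete additive group. Let $\nu$ be a Borel probability measure on its character group, invariant under multiplication by algebraic numbers of modulus $1$. If $\nu$ gives measure zero to the set of continuous characters $z\mapsto e^{i\langle\xi,z\rangle}$, $\xi\in\C$, then $\nu$ is the Haar measure.
\end{theorem}

\begin{lemma}\label{l:meas}
There is a measurable set $A\subset\C$ without unit distances such that every point of $A$ is a density point of $A$, and almost every row has one of $p_1,\dots,p_8$ in $A$.
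\end{lemma}

\begin{proof}
The colourings of $\overline{\mathbb Q}$ with no red $\ell_2$ and no blue $\ell_8$ form a nonempty compact space. The group generated by algebraic translations and rotations is solvable, so it preserves a probability measure $\mu$ on this space. Let $T_z$ be the translation operators on $L^2(\mu)$, and let $f$ be the indicator of the event that $0$ is red.

Let $H$ be the closed subspace of those $h$ for which $\|T_zh-h\|\to0$ as $z\to0$. By Bochner's theorem, $H$ is the spectral subspace of the continuous characters. It contains the constants and is closed under conjugation and absolute values, so the projection onto $H$ is a conditional expectation. Let $g\ge0$ be the projection of $f$. By Theorem \ref{rigid}, the spectral measure of $f-g$ is a multiple of the Haar measure. Hence $\int g\,T_ug\,d\mu=\int f\,T_uf\,d\mu=0$ for every algebraic unit vector $u$.

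The indicator $h$ of $\{g>0\}$ lies in $H$, and $f\le h$ almost everywhere. The map $z\mapsto h_z=T_zh$ extends continuously to $\C$, so for every row
\[h_{p_0}h_{p_1}=0\quad\text{and}\quad\prod_{k=1}^8(1-h_{p_k})=0\quad\text{in }L^2(\mu).\]
Take a jointly measurable version of $h_z$. By Fubini's theorem, there is a sample for which both equations hold for almost every row. Let $A$ be the set of density points of $\{z:h_z=1\}$ for this sample. The maps $p_0,p_1$ are submersions, so a row with $p_0,p_1\in A$ would be a density point of the null set $\{p_0,p_1\in A\}$. Thus $A$ has no unit distances.
\end{proof}

\begin{lemma}\label{l:closed}
There is a closed set $R\subset\C$ that meets every $\ell_8$, is the closure of its interior $R^\circ$, and is disjoint from $C(x)$ for every $x\in R^\circ$.
\end{lemma}

\begin{proof}
Go through the open discs with rational centre and radius, adding each to $A$ if this creates no unit distance. The enlarged set, still called $A$, satisfies Lemma \ref{l:meas}. Let $G$ be its interior. Every point outside $G$ lies on $C(c)$ for some $c\in\overline A$, since otherwise a small disc around it would have been added.

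Suppose that the rows with $p_1,\dots,p_8\notin G$ have positive measure. Choose $X_1,\dots,X_8\in\{A\setminus G,\ \C\setminus A\}$ so that the rows with $p_k\in X_k$ for $1\le k\le 8$ have positive measure, using $A\setminus G$ as few times as possible. Some $X_j$ equals $A\setminus G$. Define
\[e(z)=\int_{S^1}\prod_{k\ne j}1_{X_k}\bigl(z+(k-j)u\bigr)\,du,\qquad F(c)=\int_{S^1}e(c+v)\,dv.\]
The function $F$ is continuous, because $v+(k-j)u$ has an absolutely continuous distribution for each $k\neq j$. By minimality, $e=0$ almost everywhere outside $A$. So $F=0$ almost everywhere on $A$, and therefore everywhere on $\overline A$.

On the other hand, there are $z\in X_j$ and infinitely many $u$ such that $z+(k-j)u$ is a density point of $X_k$ for all $k\ne j$. Write $z=c+v$ with $c\in\overline A$ and $|v|=1$, and take such a $u\ne\pm v$. Each map $(v',u')\mapsto c+v'+(k-j)u'$ is a local diffeomorphism at $(v,u)$. Hence $F(c)>0$, a contradiction.

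It follows that $R=\overline G$ meets every $\ell_8$. If $x\in R^\circ$ and $y\in R$ were at distance $1$, a small translation of the pair would put $y$ in $G$, and a smaller one would then put $x$ in $G$ as well. This is impossible.
\end{proof}

From now on only $R$ is used. Put $J(\omega)=\{k\in\Z:p_k(\omega)\in R\}$. This set contains one of any eight consecutive integers, and each condition $k\in J(\omega)$ is closed. A circle \emph{cuts} a set if the set has points strictly inside and strictly outside it.

\begin{lemma}\label{l:cut}
\leavevmode
\begin{enumerate}
\item[(a)] If $y\in R$, then $C(y)$ cuts no connected subset of $R$.
\item[(b)] Let $y,z:M\to\C$ be Lipschitz maps with $|y-z|=1$ that both send a continuum $\Lambda$ into $R$. Let $\Delta$ denote the increment between two rows of $\Lambda$ at distance $d$. Then $\langle\Delta y,y-z\rangle=O(d^2)$, and $\langle\Delta y,\Delta z\rangle$ is either always nonnegative or always nonpositive.
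\item[(c)] If each of eight consecutive points of a row $(x,u)$ has the form $c+v$ with $c\in R$, $|v|=1$ and $v\ne\pm u$, then at least three of them lie in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the unit circle about a nearby point of $R^\circ$ would meet $R$.

(b) The distances between $K=y(\Lambda)$ and $K'=z(\Lambda)$ are all at most $1$ or all at least $1$. Indeed, suppose that $|y_0-z_0|<1<|y_1-z_1|$ with $y_0,y_1\in K$ and $z_0,z_1\in K'$. By (a), neither set is a single point. Also by (a), the points of $K$ near $y_0$ are at distance at most $1$ from all of $K'$, and the points of $K'$ near $z_1$ are at distance at least $1$ from all of $K$. Then infinitely many unit circles share infinitely many points, which is absurd.

So the numbers $|y+\Delta y-z|^2-1$ and $|y-z-\Delta z|^2-1$ have a fixed weak sign. Their sum is $2\langle\Delta y,\Delta z\rangle=O(d^2)$. Hence the first, which equals $2\langle\Delta y,y-z\rangle+|\Delta y|^2$, is $O(d^2)$.

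(c) Suppose that all the points except possibly $p_j\in C(c)$ and $p_l\in C(c')$ are outside $R$. A rotation about either of these two points moves the other across its circle. So $(|p_j-c|,|p_l-c'|)$ is a submersion at the given row. Replace $c,c'$ by nearby points of $R^\circ$. Some nearby row has $p_j$ and $p_l$ on the new circles, and then all eight points are outside $R$.
\end{proof}

\begin{lemma}\label{l:222}
There is no continuum of rows with $0,2,4,6\in J$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be such a continuum. The eight points $p_k+\lambda u$, where $k\in\{0,2,4,6\}$ and $\lambda\in\{\rho,\rho^2\}$, form an $\ell_8$. By Lemma \ref{l:cut}(c), two of them with the same $\lambda$ lie in $R$. After passing to a small subcontinuum, these are the same points $p_j+\lambda u$ and $p_l+\lambda u$ throughout $\Lambda$. Lemma \ref{l:cut}(b) gives
\[\langle\Delta p_j,\lambda u\rangle=O(d^2),\qquad\langle\Delta p_l,\lambda u\rangle=O(d^2).\]
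Subtracting shows that $\Delta u=O(d^2)$. Thus, if $u_0$ is one value of $u$ on $\Lambda$, then $\langle p_j,i\lambda u_0\rangle$ is a bi-Lipschitz parameter on $\Lambda$. With respect to it, first $u$ and then $\langle p_j,\lambda u\rangle$ are seen to have derivative zero. So the sets $p_k(\Lambda)$ are segments perpendicular to $\lambda u$.

Take the eight points belonging to the middle row of $\Lambda$, and move them slightly in the direction $-\lambda u$. The unit circle about each now cuts one of the four segments. By Lemma \ref{l:cut}(a), this $\ell_8$ misses $R$, a contradiction.
\end{proof}

The following facts of dimension theory for separable metric spaces will be used; see \cite{hw}. The dimension of a compact space is the largest dimension of a component. A countable union of closed sets of dimension at most $d$ has dimension at most $d$. In a space of dimension at most $1$, disjoint closed sets can be separated by a closed set of dimension at most $0$. A set of dimension at most $1$ does not disconnect an open three-dimensional ball.

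Call a set of integers \emph{admissible} if it has no subset $\{k,k+1\}$ or $\{k,k+2,k+4,k+6\}$. Given a finite interval $I\subset\Z$, let $Z$ be the closed set of rows for which $J\cap I$ is not admissible. For an open ball $Q\subset M$ and $k\in I$, put $X_k=\{\omega\in Q\setminus Z:k\in J(\omega)\}$. Call $Q$ \emph{tame} if each nonempty $X_k$ can be partitioned into one or two nonempty relatively closed \emph{parts of index $k$}, and there is a chordal graph on the parts such that
\begin{itemize}
\item parts that intersect are adjacent, and
\item the indices in any clique are distinct and form an admissible set.
\end{itemize}
A ball contained in a tame ball is tame.

\begin{lemma}\label{l:tame}
The set $Z$ has dimension at most $1$, and every continuum in $Z$ meets a tame ball.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a small continuum on which $k,k+1\in J$. Rotate the plane so that $u$ is close to $1$ on $\Lambda$. By Lemma \ref{l:cut}(b), $\langle\Delta p_k,u\rangle=O(d^2)$, and
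\[\langle\Delta p_k,\Delta p_{k+1}\rangle=\tfrac14\bigl(|\Delta(p_k+p_{k+1})|^2-|\Delta u|^2\bigr)\]
has a fixed weak sign. If it is nonnegative, then $\im(p_k+p_{k+1})$ is a bi-Lipschitz parameter on $\Lambda$. Otherwise $\im u$ is one. So $\Lambda$ is an arc. Together with Lemma \ref{l:222}, this gives $\dim Z\le1$.

With $t$ as the parameter, $\dot p_l(t)=g_l(t)\,iu(t)$ almost everywhere, where $g_l(t)$ is real and affine in $l$. In the first case $g_kg_{k+1}\ge0$ and $g_k+g_{k+1}$ has a fixed sign. In the second, $g_kg_{k+1}\le0$ and $g_{k+1}-g_k$ has a fixed sign. In both cases, neither $g_k$ nor $g_{k+1}$ changes sign.

Now take any continuum in $Z$. Near a row at which $J\cap I$ is minimal, it contains a small continuum $\Lambda$ on which $J\cap I$ is a constant set $J_0$. By Lemma \ref{l:222}, $J_0$ has no subset $\{k,k+2,k+4,k+6\}$. So it has two consecutive elements, and $\Lambda$ is an arc as above. Call $k\in J_0$ \emph{linked} if $k-1$ or $k+1$ is in $J_0$. If $p_j$ is constant on a subarc for some linked $j$, replace $\Lambda$ by this subarc and call $j$ the \emph{pivot}. For every other linked $k$, the function $g_k$ has a fixed weak sign and does not vanish almost everywhere on any interval. Call this the sign of $k$. Then $\gamma_k=p_k(\Lambda)\subset R$ is a nearly vertical $C^1$ arc with normal $u(t)$. For two such indices $k\neq l$ and for $t<t'$,
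\[|p_l(t')-p_k(t)|^2-(l-k)^2=2\iint_{t<a<b<t'}\langle\dot p_k(a),\dot p_l(b)\rangle\,da\,db.\]
Consequently, for $t\ne t'$,
\begin{equation}\label{e:fronts}
|p_l(t')-p_k(t)|\ \begin{cases}>|l-k|&\text{if $k,l$ have the same sign,}\\<|l-k|&\text{otherwise.}\end{cases}
\end{equation}
Since $g_k$ is affine in $k$, the sign changes at most once as $k$ increases. So these indices have a linear order $\prec$ such that, for $k<l$, one has $k\prec l$ exactly when the signs agree.

Fix an interior row $\omega$ of $\Lambda$, and let $Q$ be a sufficiently small ball about it. Say that $k$ is \emph{left} if, near $p_k(\omega)$, the set $R$ lies weakly to the left of $\gamma_k$. Define \emph{right} likewise. No index is both, since $R^\circ$ is dense in $R$.

If $k,k+1\in J_0$ and neither is the pivot, then the $\prec$-smaller is left and the other is right. For example, let the signs agree, and let $z$ be near $p_k(\omega)$ and strictly to the right of $\gamma_k$. Taking the nearest point of $\gamma_k$ gives $z=p_k(t)+\delta u(t)$ with a small $\delta>0$. So $p_{k+1}(t)$ is inside $C(z)$, while the ends of $\gamma_{k+1}$ are outside by \eqref{e:fronts}. Hence $z\notin R$. The other three cases are the same, with the two indices, or the inside and the outside, exchanged.

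Next, if $k$ is left, $l$ is right and $k\prec l$, then $X_k\cap X_l=\emptyset$. Indeed, the line of a row in $X_k\cap X_l$ would meet $\gamma_k$ at $p_k+\delta u$ and $\gamma_l$ at $p_l-\delta'u$, with small $\delta,\delta'\ge0$. These points are at distance $|l-k-\delta-\delta'|$. By \eqref{e:fronts}, they have the same parameter, and $\delta=\delta'=0$. The row would then lie in $\Lambda\subset Z$.

Let $n_k$ be the rank of $k$ under $\prec$. Assign the interval $(-\infty,n_k]$ to each left index, $[n_k,\infty)$ to each right index, and $\R$ to every remaining element of $J_0$ other than the pivot. The resulting interval graph is chordal. It joins $k$ and $l$ whenever $X_k$ meets $X_l$, and it joins no consecutive indices. If there is no pivot, this shows that $Q$ is tame.

Suppose that there is a pivot $j$, with $p_j(\Lambda)=\{c\}$. The arcs $\gamma_k$ then lie on circles about $c$, and the rows of $Q$ with $p_j=c$ belong to $\Lambda$. If $c+w\in R$ and $w$ is small, then $C(c+w)$ does not cut the arc $\gamma_{j-1}$ or $\gamma_{j+1}$ that is present. This forces $|\langle w,u(\omega)\rangle|\ge\kappa|w|$ for a constant $\kappa>0$. Split $X_j$ into two relatively closed sets according to the sign of $\langle p_j-c,u(\omega)\rangle$. On the positive one, every $p_k$ is strictly to the right of $\gamma_k$, so this set meets no $X_k$ with $k$ left. Join it to all vertices of the interval graph except the left ones and $j\pm1$. Treat the negative set symmetrically. The neighbours of each new vertex form a clique, so the graph stays chordal. Deleting the empty sets shows that $Q$ is tame.
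\end{proof}

All chains below have coefficients modulo $2$. A \emph{quadruple} is an admissible four-element set of diameter at most $8$. Note that no admissible five-element set has diameter at most $8$.

\begin{lemma}\label{l:cycle}
Let $n\ge8$, and let $\zeta$ be a sum of quadruples whose boundary has no triple inside $[-n-20,n+20]$. Then one of the following holds.
\begin{enumerate}
\item[(a)] Every integer in $[-n,n]$ is a vertex of $\zeta$.
\item[(b)] For some $E\in\{\emptyset,2\Z,2\Z+1\}$, the terms of $\zeta$ starting in $[-n,n]$ are exactly the quadruples that start in $E\cap[-n,n]$ and have gaps $2,2,4$ in some order.
\end{enumerate}
\end{lemma}

\begin{proof}
Describe a set by its least element $k$ and its sequence of gaps. The quadruples have gaps
\[223,\ 232,\ 322,\quad 233,\ 323,\ 332,\quad 224,\ 242,\ 422.\]
Each triple in the stated range lies in an even number of terms of $\zeta$. The triples $43$, $34$, $25$ show that the first three types are absent. The triples $53$, $35$ show that the next three types, starting at $k$, have a common coefficient $\alpha_k$. The triples $44$, $26$ show that $224$ and $422$ have a common coefficient $\beta_k$, and that $242$ has coefficient $\alpha_k+\beta_k$. Finally, the triples $23$, $33$, $24$ give
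\[\alpha_k=\alpha_{k-3},\qquad\alpha_k=\alpha_{k-2},\qquad\alpha_k+\beta_k=\beta_{k-2}.\]
So $\alpha_k$ is constant on $[-n,n]$. If it is $1$, then (a) holds. If it is $0$, then $\beta_k$ depends only on the parity of $k$, which gives (a) or (b).
\end{proof}

A \emph{partition into pieces} is a locally finite partition of $R$ into compact sets of diameter at most $2$. Such partitions exist: for $c\in R^\circ$, the part of $R$ inside $C(c)$ is compact and relatively open, and these sets cover $R$. A partition into pieces can be refined by finitely many compact relatively open sets. There are countably many of these, and they separate the components of $R$.

Given the pieces, let $N$ be the simplicial complex whose vertices are the pairs $(k,D)$ of an integer \emph{index} and a piece. A set $\sigma$ of vertices is a simplex if its indices are distinct and form an admissible set $\ind\sigma$ of diameter at most $8$. Thus $N$ has no four-dimensional simplex. A vertex $(k,D)$ \emph{occurs} at $\omega$ if $p_k(\omega)\in D$. A simplex occurs at $\omega$ if all its vertices do.

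A \emph{box} is a set of rows of the form $S\times[0,1]$ in smooth coordinates $(y,t)$ on a neighbourhood of it, where $S\subset\R^2$ is a closed square centred at $0$. Its \emph{side} is $\partial S\times[0,1]$, and its \emph{level} $t$ is $S\times\{t\}$. Let $r\in\Z$, and let $\Phi$ be a map from the vertices of $N$ to a finite subset of $\R^2$ with the following property.
\begin{itemize}
\item[(H)] For each row $(y,t)$ on the side, some linear functional is positive on $y$ and on $\Phi(k,D)$ for all vertices with $|k-r|\le10$ that occur at this row.
\end{itemize}
Put $\Psi(k,D)=(\Phi(k,D),\sgn(k-r-\frac12))\in\R^3$, and extend $\Psi$ linearly over simplices. Choose $w\in\R^3$ outside the convex hull of any three vertex values of $\Psi$, and closer to $0$ than every convex hull of vertex values that misses $0$. Call a tetrahedron $\sigma$ of $N$ \emph{marked} if $w\in\Psi(\sigma)$. Then also $0\in\Psi(\sigma)$, so $\sigma$ has indices on both sides of $r+\frac12$.

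\begin{lemma}\label{l:key}
Some marked tetrahedron $\sigma$ occurs at level $0$, and also at every level $t$ such that no row of $S\times[0,t]$ has $J\supseteq\ind\sigma+2\Z$.
\end{lemma}

\begin{proof}
Renumber the indices so that $r=0$. Let $\Omega$ be a slightly larger rectangular block in the same coordinates. Only finitely many marked tetrahedra occur near $\Omega$. Suppose that each of them fails at some level $t_\sigma$. By compactness there is $n\ge8$ such that, whenever $t_\sigma>0$, no row in a neighbourhood of $S\times[0,t_\sigma]$ has
\begin{equation}\label{e:block}
J\supseteq(\ind\sigma+2\Z)\cap[-n,n].
\end{equation}
Let $T=\{\tau\in\R:|\tau-\frac12|\le n+30\}$, subdivided at the points of $\Z+\frac12$. The \emph{window} of a vertex of $T$ consists of the eight nearest integers. The window of an edge is the union of the windows of its ends. Let $I$ be the union of all windows, and let $Z$ be as in Lemma \ref{l:tame}. Let $\eps>0$ be small.

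\smallskip
\emph{Step 1: isolating $Z$.} The rows of $Z\cap\Omega$ that lie in no tame ball form a compact set $Z_0$. By Lemma \ref{l:tame}, $\dim Z_0\le0$. Let $U$ be a relatively open neighbourhood of a row $\omega$ in $Z\cap\Omega$. Split $Z_0$ into disjoint compact sets $Z'\subset U$ and $Z''\not\ni\omega$, and separate $Z'\cup\{\omega\}$ from $Z''\cup((Z\cap\Omega)\setminus U)$. This gives a smaller neighbourhood whose relative boundary has dimension at most $0$ and misses $Z_0$.

Cover $Z\cap\Omega$ by finitely many such neighbourhoods of diameter less than $\eps$. The union of their boundaries is compact, has dimension at most $0$, and misses $Z_0$. Cover it by the interiors, relative to $\Omega$, of finitely many disjoint sets $Q_j$, each contained in a tame ball of diameter less than $\eps$. The rest of $Z\cap\Omega$ is a finite disjoint union of compact sets of diameter less than $\eps$. Cover it by the interiors of disjoint sets $V_l$ of diameter less than $\eps$. All the $Q_j$ and $V_l$ can be taken to be unions of closed blocks of a fine rectangular grid, in which the box and the levels $t_\sigma$ are subcomplexes. Put
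\[\Omega'=\Omega\setminus\bigcup_l V_l^\circ,\qquad\Omega''=\Omega'\setminus\bigcup_j Q_j^\circ.\]
Then $\Omega''$ is compact and misses $Z$.

\smallskip
\emph{Step 2: a cellular map $f:\Omega'\times T\to N$.} By Lebesgue's lemma, the grid can be refined so that the vertices with index in $I$ that occur on a cell of $\Omega''$ all occur at a single row of $\Omega''$. Likewise, it can be arranged that the parts meeting a cell of $Q_j\cap\Omega''$ have a common point.

For cells $e$ of $\Omega''$ and $e'$ of $T$, the vertices that occur on $e$ and have index in the window of $e'$ span a nonempty simplex of $N$. These simplices increase with the cells. By induction on dimension, define $f$ on $\Omega''\times T$ so that each $e\times e'$ goes into its simplex.

On $(Q_j\cap\Omega'')\times T$, this map lifts to the clique complex of the graph of the tame ball $Q\supset Q_j$: over a cell $e$, replace each vertex by the part of the same index that meets $e$. The parts with index in a given window form a finite closed cover of the connected set $Q\setminus Z$. So they induce a connected chordal graph. Its clique complex is contractible, as is seen by deleting simplicial vertices one at a time. Hence the lift extends, cell by cell, over $(Q_j\cap\Omega')\times T$, with $e\times e'$ going into the clique complex for the window of $e'$. For small $\eps$, at most one vertex of $N$ with a given index in $I$ occurs on $Q$. So the extension projects to $N$, and $f$ is defined.

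The point $f(\omega,\tau)$ involves only vertices that have $|k-\tau|<5$ and occur within $\eps$ of $\omega$. Every row has a neighbourhood in which no new vertices with index in $I$ occur. By compactness, the vertices used over any set of diameter at most $\eps$ therefore all occur at one row near that set. Here and below, ``near'' means at a distance tending to $0$ with $\eps$.

\smallskip
\emph{Step 3: counting marked tetrahedra.} Let $t$ be $0$ or one of the $t_\sigma$. Turn level $t$ into a $2$-chain $S_t$ in $\Omega'$ as follows. For each $V_l$ that meets this level, add the boundary of the part of $V_l$ above the level. Then discard the faces that are still outside $\Omega'$; these are near the side. Put $z_t=f_*(S_t\times T)$. For small $\eps$, every marked tetrahedron of $z_t$ occurs at level $t$.

On the boundary of $S_0\times T$, the straight-line homotopy from $\Psi\circ f$ to the map $(y,t,\tau)\mapsto(y,\tau-\frac12)$ avoids $0$. This follows from the third coordinate when $|\tau-\frac12|\ge5$, and otherwise from (H), which remains valid near the side. The second map has degree $1$ modulo $2$ over $0$. By the choice of $w$, the first has degree $1$ over $w$. Thus
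\begin{equation}\label{e:odd}
z_0\text{ contains an odd number of marked tetrahedra.}
\end{equation}

Let $B$ be the sum of the blocks of $S\times[0,t]$ that lie in $\Omega'$. Its boundary is the sum of $S_0+S_t$, a chain near the side, and some of the $\partial V_l$, with $V_l$ meeting $S\times[0,t]$. Since $N$ has no four-dimensional simplex, $f_*\partial(B\times T)=0$. No marked tetrahedron arises near the side or from $B\times\partial T$. Hence, as far as marked tetrahedra are concerned,
\begin{equation}\label{e:cons}
z_0+z_t=\sum_l\zeta_l,\qquad\text{where }\zeta_l=f_*(\partial V_l\times T).
\end{equation}
The vertices of $\zeta_l$ occur at one row $\omega_l$ near $V_l$, so they can be identified with their indices, which lie in $J(\omega_l)$. The boundary of $\zeta_l$ is $f_*(\partial V_l\times\partial T)$, so Lemma \ref{l:cycle} applies to $\zeta_l$.

Take a marked $\sigma$ in $z_0$. It is not in $z_{t_\sigma}$, so $t_\sigma>0$ and $\sigma$ belongs to some $\zeta_l$ in \eqref{e:cons} with $t=t_\sigma$. In both cases of Lemma \ref{l:cycle}, the row $\omega_l$ satisfies \eqref{e:block}. This contradicts the choice of $n$.
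\end{proof}

Call a row \emph{full} if $J=\Z$.

\begin{lemma}\label{l:full}
There is a full row.
\end{lemma}

\begin{proof}
Suppose not. Take the box of rows $(y,e^{i\pi t})$ with $y\in[-20,20]^2$, and let $r=0$. Choose a point in each piece $D$, and let $\Phi(k,D)\in\{\pm1\}^2$ record the signs of its coordinates, counting $0$ as positive. Then (H) holds, and $w$ can be chosen with third coordinate $0$.

Repeat the three steps of the last proof for the levels $0$ and $1$, with $\Omega=[-21,21]^2\times S^1$. Here $n$ is chosen so that no row near $\Omega$ has $J\supseteq[-n,n]\cap\Z$. The involution $(x,u)\mapsto(x,-u)$ acts freely on $\Omega$ and exchanges $p_k$ with $p_{1-k}$. Make the choices of Step 1 in the quotient. In Step 2, define $f$ on one cell of each pair, so that it carries $(x,u,\tau)\mapsto(x,-u,1-\tau)$ to the involution $(k,D)\mapsto(1-k,D)$ of $N$. The latter preserves marked tetrahedra and exchanges $z_0$ with $z_1$.

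No tetrahedron occurs at both levels: the vector between its extreme points would change by at least $14$, whereas pieces have diameter at most $2$.

Call a tetrahedron even or odd if all its indices are so. Every $\zeta_l$ falls under Lemma \ref{l:cycle}(b). By \eqref{e:cons}, every marked tetrahedron of $z_0$ is therefore even or odd. Moreover, on the indices in $[-8,8]$, the chain $\zeta_l$ agrees with
\[\sum_{k\in E}\partial\{k,k+2,k+4,k+6,k+8\},\]
since the faces with gaps $222$ cancel. The boundary of a four-dimensional simplex covers $w$ an even number of times. So the numbers of marked even tetrahedra in $z_0$ and in $z_1$ agree modulo $2$. By symmetry, the second is the number of marked odd tetrahedra in $z_0$. This contradicts \eqref{e:odd}.
\end{proof}

After an isometry, assume that $c_k=k-\frac12-\rho$ lies in $R$ for every $k\in\Z$. Let $\eta=(0,1)$ be the next row of the triangular lattice. Its points are $q_k=c_k+\rho=c_{k+1}+\rho^2$. For any row, put
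\[a_k=|p_k-c_{k+1}|-1,\qquad b_k=|p_k-c_k|-1.\]
Given points $c_k'\in R^\circ$ close to $c_k$, for a finite range of $k$, define $a'_k,b'_k$ in the same way. The pieces will be refined so that no $C(c'_k)$ cuts a piece. Then $\sgn a_k'$ and $\sgn b_k'$ have well-defined values $\pm1$ on each vertex $(k,D)$ in that range. Below, $\Phi$ is taken to be $0$ when $|k-r|>10$.

\begin{lemma}\label{l:eta}
The row $\eta$ is not full. It has a neighbourhood in which every row with $J\supseteq2\Z$ has $u=1$.
\end{lemma}

\begin{proof}
For $v\in S^1$, let $\omega_v$ be the row with points $c_k+v$. Call $v$ \emph{generic} if $v^6\ne1$ and the truth of each condition $c_k+v\in R$ and $q_k+v\in R$ is locally constant at $v$. Generic values are dense, by Baire's theorem. For generic $v$, any of these points that lies in $R$ is an inner point of an arc in $R$ with normal $v$. By Lemma \ref{l:cut}(a), at most one vertex of the unit triangle $c_k+v$, $c_{k+1}+v$, $q_k+v$ lies in $R$. If $\eta$ were full, Lemma \ref{l:cut}(c) would put each of the three vertices in $R$ for at least three values of $k\in\{1,\dots,8\}$. So $\eta$ is not full.

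For generic $v$, the set $J(\omega_v)$ is admissible, by the above and Lemma \ref{l:222}. By Lemma \ref{l:cut}(c), any three consecutive gaps of it have sum at most $8$. Choose a short open arc $\Gamma\subset S^1$ about $\rho$ on which no $\omega_v$ is full.

Suppose that, for some generic $v\in\Gamma$, the set $J(\omega_v)$ has a gap $3$, from $r$ to $r+3$. Let $v'\ne v$ be any other point of $\Gamma$. Near the arc of rows from $\omega_v$ to $\omega_{v'}$, use the coordinates $y=(b_r,b_{r+1}-b_r)$ and $t$, where $t$ is $\arg(p_r-c_r)$ rescaled to run from $0$ to $1$. For $|k-r|\le10$,
\[b_k=y_1+(k-r)y_2+O(|y|^2).\]
Put $\Phi(k,D)=(\sgn b_k')\,(1,k-r)$. Take $S$ small, and then the $c_k'$ close enough to $c_k$. On the side, all but at most one of the numbers $y_1+(k-r)y_2$ have size comparable to $|y|$. So $\sgn b'_k=\sgn(y_1'+(k-r)y_2')$ for all these $k$, for some $y'$ with $|y'-y|<|y|$. The functional $\langle y',\cdot\rangle$ verifies (H).

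Let $\sigma$ be given by Lemma \ref{l:key}. As $S$ is small, $\ind\sigma\subset J(\omega_v)$. Its elements are consecutive in this admissible set, since their diameter is at most $8$. So they include $r$ and $r+3$, and $\ind\sigma+2\Z=\Z$. The box has no full row, so $\sigma$ occurs at level $1$. Again because $S$ is small, $r\in J(\omega_{v'})$. Thus $c_r+\Gamma\subset R$. But $C(c_{r+1})$ cuts this arc at $q_r$, a contradiction.

So for generic $v\in\Gamma$ all gaps of $J(\omega_v)$ are $2$ or $4$, and any three consecutive gaps have sum exactly $8$. Hence $J(\omega_v)$ has period $8$. Choose an open arc $\gamma\subset R\cap(c_k+\Gamma)$ for some $k$. Since generic values are dense and $R$ is closed, $\gamma+8\Z\subset R$.

For all but finitely many points of $\gamma$, there are two points $z$ at distance $1$ from it with $\re z\in2\Z-\frac12$. Neither equals $c_k$, so for at least one of them $C(z)$ crosses $\gamma$ transversally. Fix such a $z$. By Lemma \ref{l:cut}(a), some disc about $z$ and all its translates by $8\Z$ miss $R$. Given a row $(x,e^{is})$ near $\eta$ with $s\ne0$, choose $l\in\re z+\frac12+8\Z$ with $|ls-\im z|\le8|s|$. Then $l$ is even, and
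\[p_l=l-\tfrac12+i\im z+O(|x|+|s|).\]
This point lies in one of the discs, so $l\notin J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{l:eta}, some integer is missing from $J(\eta)$. After translating $R$ by $1$ if necessary, it is odd. Consider rows $(x,e^{is})$, with the coordinates $y=(\langle x,\rho^2\rangle,\langle x,\rho\rangle)$ and $s=s_0(1-2t)$. Note that
\[a_k=|\rho^2+x+(k-\tfrac12)(e^{is}-1)|-1,\qquad b_k=|\rho+x+(k-\tfrac12)(e^{is}-1)|-1.\]
Take $S$ small, and then $s_0>0$ much smaller. The following then hold for $|k|\le30$.
\begin{enumerate}
\item[(i)] No row of the box has $J\supseteq2\Z+1$, and none with $s\ne0$ has $J\supseteq2\Z$.
\item[(ii)] Where $|y_1|$ is maximal, $a_k$ has the sign of $y_1$. Where $|y_2|$ is maximal, $b_k$ has the sign of $y_2$.
\item[(iii)] Both $a_k$ and $b_k$ increase strictly with $k$ at level $0$, and decrease strictly at level $1$.
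\item[(iv)] At level $\frac12$ they do not depend on $k$, and they vanish together only at $\eta$.
\end{enumerate}
For $c'_k$ close enough to $c_k$, statements (ii) and (iii) also hold for $a'_k,b'_k$.

Let $r$ be even, with $2\le r\le16$. The map $\Phi=(\sgn a_k',\sgn b_k')$ satisfies (H), by (ii). Choose $w$ with $w_3>w_1>w_2$, and let $\sigma$, with indices $k_0<k_1<k_2<k_3$, be given by Lemma \ref{l:key}. It occurs at level $0$, so the coordinates of $\Psi$ are nondecreasing along its vertices. Since it is marked, the four values of $\Psi$ must be
\[(-1,-1,-1),\quad(-1,-1,1),\quad(1,-1,1),\quad(1,1,1).\]
By (iii), $\sigma$ does not occur at level $1$. By (i), its indices are therefore all even. Its gaps are $2,2,4$ in some order, and $k_0\le r<k_1$. So $k_0\in\{r-2,r\}$ and $k_3=k_0+8$. By (i) again, $\sigma$ occurs at every level $t<\frac12$, and hence at level $\frac12$.

Now let $c_k'\to c_k$, and refine the pieces by more and more of the countably many compact relatively open subsets of $R$. Along a subsequence, the indices of $\sigma$ are constant, and rows at levels $0$ and $\frac12$ at which $\sigma$ occurs converge to rows $\omega$ and $\omega'$. For each index $k$ of $\sigma$, the points $p_k(\omega)$ and $p_k(\omega')$ lie in the same component of $R$. At both rows,
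\[a_{k_1}\le0\le a_{k_2},\qquad b_{k_2}\le0\le b_{k_3}.\]
By (iv), $\omega'=\eta$. By (iii), $a_{k_0}(\omega)<0<a_{k_3}(\omega)$.

Let $U$ be the set of the numbers $k_0$ obtained in this way. For $k\in U$, the component of $q_k$ has a point strictly inside $C(c_{k+1})$, and the component of $q_{k+8}$ has a point strictly outside $C(c_{k+9})$. By Lemma \ref{l:cut}(a), no two elements of $U$ differ by $8$. Also, $U$ contains one of any two consecutive even numbers in $[0,16]$.

Take $k\in U\cap\{0,2\}$. Then $k+8\notin U$, so $k+6,k+10\in U$. Hence $k+2\notin U$, so $k+4\in U$. Now neither $k+12$ nor $k+14$ can lie in $U$. This contradiction proves the theorem.
\end{proof}

\section{Acknowledgements}

Lemma \ref{l:meas} adapts the transfer argument of \cite{openai}, whose use of density points goes back to Falconer \cite{falconer}. Versions of the exclusion in Lemma \ref{l:cut}(a) appear in \cite{sv} and \cite{openai}, and the latter also uses a topological covering obstruction in the plane. Neighbouring rows of the triangular lattice were used for the present problem in \cite{tsaturian} and \cite{hhl}. Lemma \ref{l:key} is modelled on the classical covering theorems of Lebesgue and Sperner.

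\end{document}
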